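\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\CP}{\mathbb{C}P^{\infty}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Ehat}{\widehat{E(n)}}
\newcommand{\Ch}{\mathit{Ch}}
\newcommand{\An}{\mathcal{A}^{(n)}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\colim}{\operatornamewithlimits{colim}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Chromatic characteristic classes without characters]
{Chromatic characteristic classes\\ without generalised characters}
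\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Green, Hunton and Schuster described the variety of the ring of
$\Ehat$-type characteristic classes of a finite group as a colimit over a
category of elementary abelian subgroups. We give a short proof of their
theorem. Generalised character theory is replaced by a count of fixed
points in one finite set, and the analysis of the unstable Hurewicz map
by a Whitney sum formula for the multiples of one Euler class. The proof
applies to every complete Landweber exact theory of height $n$.
\end{abstract}

\maketitle

\section*{Introduction}
\noindent
This paper gives a new proof of the theorem of Green, Hunton and Schuster
\cite{GHS} on the chromatic subrings of $H^*(BG)=H^*(BG;\F)$, the mod $p$
cohomology of a finite group $G$.

Fix an algebraically closed field $k$ of characteristic $p$, and let
$\var(R)$ be the space of homomorphisms from an $\F$-algebra $R$ to $k$.
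Quillen \cite{Quillen} obtained $\var(H^*(BG))$ by gluing the varieties of
the elementary abelian $p$-subgroups of $G$ along inclusions and
conjugations. Green and Leary \cite{GL} found that subrings of $H^*(BG)$
can be described by gluing along more maps. They introduced the categories
$\An$, $n\geqslant1$, whose objects are the elementary abelian
$p$-subgroups of $G$, and whose morphisms are the injective homomorphisms
$f\colon W\to V$ that agree on each subgroup of rank at most $n$ with
conjugation by some element of $G$. The case $n=1$ describes the subring
generated by Chern classes.

A spectrum $E$ also determines a subring $\Ch_E(G)$ of $H^*(BG)$,
generated by the classes pulled back from the even spaces of its
$\Omega$-spectrum. The main theorem of \cite{GHS} concerns the
$I_n$-adically completed Johnson--Wilson spectrum $\Ehat$ of \cite{BW}.

\begin{thm}\label{main}
For every finite group $G$ and every $n\geqslant1$, restriction induces a
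homeomorphism
$$\colim_{V\in\An}\var(H^*(BV))\longrightarrow\var(\Ch_{\Ehat}(G))\,.$$
\end{thm}

The proof in \cite{GHS} has three large ingredients: the colimit theorem of
\cite{GL}, the character theory of Hopkins, Kuhn and Ravenel \cite{HKR},
and the injectivity of the unstable Hurewicz map on $\Ehat{}^*(BV)$. The
last is approached through the Baker--W\"urgler tower and the Hopf ring for
Morava $K$-theory \cite{WilsonK}. Hunton and Schuster \cite{HS} carried the
result over to $E(n)$, and asked for an argument independent of character
theory. Powell \cite{Powell} extended it to Borel constructions, using
unstable algebras modulo nilpotents together with both the character theory
and the injectivity theorem.

We use none of the three ingredients. Our argument works for all the
theories that we call \emph{complete of height $n$}
(Definition~\ref{complete}), among them $\Ehat$ and Morava $E$-theory, and
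it is organised around the following statement. A point of
$\var(H^*(BW))$ is \emph{generic} if it comes from no proper subgroup of $W$.

\begin{thm}\label{compare}
Let $E$ be complete of height $n$. Let $\phi$ and $\psi$ be homomorphisms,
not necessarily injective, from an elementary abelian $p$-group $W$ to a
finite group $G$. The following are equivalent.
\begin{enumerate}
\item On each subgroup of $W$ of rank at most $n$, the maps $\phi$ and
$\psi$ are conjugate in $G$.
\item The maps $\phi^*$ and $\psi^*$ agree on $E^*(BG)$.
\item The maps $\phi^*$ and $\psi^*$ agree on $\Ch_E(G)$.
\item Some generic point of $\var(H^*(BW))$ has the same image in
$\var(\Ch_E(G))$ under $\phi$ as under $\psi$.
\end{enumerate}
\end{thm}

The heart of the matter is that (3) implies (1). Let $S\subset W$ have rank
at most $n$, and let $e_S$ be the $E$-theory Euler class of its reduced
regular representation. Let $S$ act on the set $G$ by
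$g\mapsto\psi(s)g\phi(s)^{-1}$. The fixed points are the elements that
conjugate $\phi|_S$ to $\psi|_S$, and multiplication by $e_S$ counts them.
If there are none, (3) forces a positive integer multiple of $e_S$ to be
invisible in mod $p$ homology. A Whitney sum formula shows that this is
impossible.

Apart from standard facts on complex oriented theories, two classical
theorems enter. One is Quillen's theorem that elementary abelian subgroups
detect nilpotence. The other is Wilson's theorem \cite{Wilson} that the
even spaces of $BP$ have polynomial homology. Both already lie behind the
preliminary reductions of \cite[\S2]{GHS}.

Several of our steps have precedents. The class of the set $G$ above is a
pullback of the transfer along the diagonal of $G\times G$, on which
Strickland \cite{Strickland} bases $K(n)$-local duality. Transfers and the
reduced regular representation are used to separate subgroups in
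\cite[\S8]{GL}. The passage to varieties adapts \cite[\S6]{GL}, including
its use of an idea of Serre \cite{Serre}. Polynomial homology is used in
\cite[2.8]{GHS} to show that the powers of a two-dimensional class do not
vanish, and we apply that observation in higher dimensions.

Throughout, $H_*$ and $H^*$ have coefficients in $\F$. The closed subsets
of $\var(R)$ are the zero sets of ideals of $R$; the proofs are the same if
ideals of $k\otimes R$ are allowed.

Section~\ref{classes} collects definitions and elementary facts.
Section~\ref{varieties} deduces Theorem~\ref{main}, in its general form
Theorem~\ref{general}, from Theorem~\ref{compare}. The latter is proved in
section~\ref{homs}, apart from the statement about multiples of $e_S$,
which occupies section~\ref{euler}. Two examples are given in
section~\ref{examples}.

\section{$E$-type characteristic classes}\label{classes}

In this section we fix the class of theories and record what we need about
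the cohomology of elementary abelian groups.

\begin{defn}\label{complete}
Let $n\geqslant1$. A homotopy commutative ring spectrum $E$, with a map of
ring spectra $BP\to E$, is \emph{complete of height $n$} if
\begin{itemize}
\item[(a)] $E^*$ is concentrated in even degrees and Landweber exact; in
particular it has no $p$-torsion;
\item[(b)] $E^*$ is a complete graded local ring of residue characteristic
$p$, and the formal group law has height $n$ over the residue field.
\end{itemize}
\end{defn}

This is part (a) of \cite[Property 3.2]{GHS}, with a $p$-typical choice of
orientation. It holds for $\Ehat$ by \cite{BW}. From now on $E$ is complete
of height $n$. We write $\E_r$ for the space representing $E^r(-)$, and
$\E_r'$ for its identity component.

\begin{defn}[\cite{GHS}]
The ring $\Ch_E(G)$ is the subring of $H^*(BG)$ generated by the classes
$\theta^*(y)$, where $\theta\colon BG\to\E_{2r}$ is any map, $r\in\Z$, and
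$y\in H^*(\E_{2r})$ is homogeneous.
\end{defn}

It is a graded subring, and by the Cartan formula it is closed under
Steenrod operations. For a space $X$ and $\alpha,\beta\in E^{2r}(X)$, write
$\alpha\approx\beta$ if $\alpha$ and $\beta$ induce the same map
$H_*(X)\to H_*(\E_{2r})$, or equivalently the same map in cohomology.

\begin{lemma}\label{congruence}
The relation $\approx$ is preserved by sums and products.
\end{lemma}

\begin{proof}
The sum and the product of $\alpha$ and $\beta$ are composites of the form
$$X\xrightarrow{\ \Delta\ }X\times X\xrightarrow{\alpha\times\beta}
\E_{2r}\times\E_{2s}\longrightarrow\E_{2t}\,.$$
By the K\"unneth theorem, $(\alpha\times\beta)_*$ depends only on
$\alpha_*$ and $\beta_*$.
\end{proof}

Let $W$ be an elementary abelian $p$-group, and let $W^*=\Hom(W,S^1)$ have
basis $\chi_1,\dots,\chi_t$. A character $\chi$ has Euler classes
$x_\chi\in E^2(BW)$ and $c_\chi\in H^2(BW)$. The next lemma is standard;
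see for instance \cite[\S5]{HKR}.

\begin{lemma}\label{free}
There is a monic polynomial $h$ of degree $p^n$ over $E^*$ such that
$h(x_\chi)=0$ for all $\chi$. The $E^*$-module $E^*(BW)$ is free on the
monomials $x_{\chi_1}^{i_1}\cdots x_{\chi_t}^{i_t}$ with
$0\leqslant i_j<p^n$. For every CW complex $X$,
$$E^*(BW\times X)\cong E^*(BW)\otimes_{E^*}E^*(X)\,.$$
\end{lemma}

\begin{proof}
The Gysin sequence gives $E^*(B\Z/p)=E^*[\![x]\!]/([p](x))$. By Weierstrass
preparation, $[p](x)$ is a unit times a monic polynomial $h$ of degree
$p^n$, and the quotient is free on $1,x,\dots,x^{p^n-1}$. Since it is free
of finite rank, $E^*(B\Z/p)\otimes_{E^*}E^*(-)$ is an additive cohomology
theory, and so equals $E^*(B\Z/p\times-)$. Now use induction on $t$.
\end{proof}

Let $P(W)=\F[c_{\chi_1},\dots,c_{\chi_t}]\subset H^*(BW)$, the symmetric
algebra on $W^*$. For odd $p$ it is a complement to the nilradical, and for
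$p=2$ it is the subring of squares. In either case there is a natural
homeomorphism from $\var(H^*(BW))$ to
$$W_k=\var(P(W))=\Hom(W^*,k)\,,$$
and we identify the two. The generic points are the injective homomorphisms
$W^*\to k$.

By Lemma~\ref{free}, every class in $E^*(BW)$ is pulled back along the map
$BW\to(\CP)^t$ given by $\chi_1,\dots,\chi_t$. The image of this map in
mod $p$ cohomology is $P(W)$. Hence
\begin{equation}\label{inP}
\phi^*\Ch_E(G)\subset P(W)\quad\text{for every }\phi\colon W\to G.
\end{equation}

Finally, a finite set $T$ with an action of a finite group $\Gamma$ has a
class $[T]\in E^0(B\Gamma)$, the transfer of $1$ along the covering
$E\Gamma\times_\Gamma T\to B\Gamma$. This class is additive in $T$ and
natural for homomorphisms of groups, and it equals $|T|$ if the action is
trivial. Frobenius reciprocity gives
$y\cdot[\Gamma/H]=\Tr_H^\Gamma\Res_H(y)$, so that
\begin{equation}\label{frob}
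y\cdot[\Gamma/H]=0\quad\text{whenever }\Res_H(y)=0.
\end{equation}

\section{The variety of $\Ch_E(G)$}\label{varieties}

The purpose of this section is to deduce the following from
Theorem~\ref{compare}. The case $E=\Ehat$ is Theorem~\ref{main}.

\begin{thm}\label{general}
If $E$ is complete of height $n$ and $G$ is finite, restriction induces a
homeomorphism $\pi\colon\colim_{V\in\An}V_k\to\var(\Ch_E(G))$.
\end{thm}

This contains \cite[Theorem 3.4]{GHS} and removes its hypothesis on the
Hurewicz map.

Put $R=\Ch_E(G)$, and let $\pi_V\colon V_k\to\var(R)$ be induced by
$\Res_V\colon R\to P(V)$. If $f\colon W\to V$ lies in $\An$, then the
inclusion of $W$ in $G$ and the composite $W\to V\subset G$ satisfy
condition (1) of Theorem~\ref{compare}. They therefore satisfy (3), so
$\pi_Vf_*=\pi_W$. Thus $\pi$ is well defined and continuous.

\begin{lemma}\label{fibres}
If $\pi_{V_1}(\xi_1)=\pi_{V_2}(\xi_2)$, then there are morphisms
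$f_i\colon U\to V_i$ in $\An$ and a point $\zeta\in U_k$ with
$(f_i)_*\zeta=\xi_i$ for $i=1,2$.
\end{lemma}

\begin{proof}
The images of the maps $\xi_i\colon V_i^*\to k$ generate a finite additive
subgroup of $k$. Write this subgroup as $W^*$ with $W$ elementary abelian.
Its inclusion in $k$ is a generic point $\xi\in W_k$. The maps
$\xi_i\colon V_i^*\to W^*$ are dual to homomorphisms
$\phi_i\colon W\to V_i$, and $(\phi_i)_*\xi=\xi_i$.

As maps into $G$, the $\phi_i$ satisfy condition (4) of
Theorem~\ref{compare}, and hence (1). Since $n\geqslant1$, they have the
same kernel. Let $U=\phi_1(W)$, let $f_1$ be the inclusion, and define the
injection $f_2$ by $f_2(\phi_1(w))=\phi_2(w)$. A subgroup of $U$ lifts to a
subgroup of $W$ of the same rank, so (1) shows that $f_2$ lies in $\An$.
Take $\zeta$ to be the image of $\xi$ in $U_k$.
\end{proof}

\begin{lemma}\label{finite}
For each $V$ in $\An$, the ring $P(V)$ is a finitely generated $R$-module.
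\end{lemma}

\begin{proof}
Let $\mathfrak a\subset P(V)$ be the ideal generated by the restrictions of
the elements of $R$ of positive degree. A zero $\xi$ of $\mathfrak a$
satisfies $\pi_V(\xi)=\pi_V(0)$. The linear maps $(f_i)_*$ of
Lemma~\ref{fibres} are injective, so $\xi=0$. By the Nullstellensatz,
$P(V)/\mathfrak a$ is finite dimensional. Homogeneous lifts of a basis
generate $P(V)$ over $R$, by induction on degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Lemma~\ref{fibres} shows that $\pi$ is injective. By Lemma~\ref{finite} and
lying over, each $\pi_V$ is a closed map whose image is the zero set of
$\ker(\Res_V)$. There are finitely many $V$, so $\pi$ is closed.

Suppose that $\eta\in\var(R)$ lies in none of these images. For each $V$
choose a homogeneous $r_V\in R$ with $\Res_V(r_V)=0$ and $\eta(r_V)\neq0$.
Quillen's theorem \cite[Theorem 7.1]{Quillen} says that a homogeneous class
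of $H^*(BG)$ which vanishes on all elementary abelian $p$-subgroups is
nilpotent. So the product of the $r_V$ is nilpotent, although $\eta$ does
not kill it. This contradiction shows that $\pi$ is surjective.
\end{proof}

\section{Comparing two homomorphisms}\label{homs}

We turn to Theorem~\ref{compare}. That (2) implies (3) is immediate from
the definition of $\Ch_E(G)$, and (3) implies (4) because $k$ is infinite,
so that generic points exist. We prove the remaining implications in turn.

Conjugate homomorphisms induce homotopic maps of classifying spaces. So the
next result, applied to $\phi^*\theta-\psi^*\theta$, shows that (1) implies
(2). It is also a well-known consequence of \cite{HKR}.

\begin{prop}\label{detect}
A class $y\in E^*(BW)$ that restricts to zero on all subgroups of rank at
most $n$ is zero.
\end{prop}

\begin{proof}
By induction we may assume that $W$ has rank greater than $n$ and that $y$
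vanishes on all proper subgroups. Let $\mathfrak p$ be a prime ideal of the
commutative ring $E^*(BW)$ containing the annihilator of $y$.

There are more than $p^n$ characters $\chi$, and each $x_\chi$ is a root of
$h$. Hence $x_\lambda\equiv x_\mu$ modulo $\mathfrak p$ for some
$\lambda\neq\mu$. The formal difference $u-_Fv$ is divisible by $u-v$ in
$E^*[\![u,v]\!]$, so $x_\chi\in\mathfrak p$ for the non-trivial character
$\chi=\lambda\mu^{-1}$.

The class $[W/\ker\chi]$ is pulled back from $B\Z/p$ along $\chi$, so it is
a polynomial in $x_\chi$. Restriction to a point shows that its constant
term is $p$. It annihilates $y$ by \eqref{frob}, and therefore
$p\in\mathfrak p$. As this holds for every such $\mathfrak p$, some power
of $p$ annihilates $y$. But $E^*(BW)$ has no $p$-torsion, by
Lemma~\ref{free}.
\end{proof}

The following is a form of Serre's argument on ideals closed under Steenrod
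operations \cite{Serre}.

\begin{prop}\label{steenrod}
Condition {\em(4)} implies condition {\em(3)}.
\end{prop}

\begin{proof}
Let $D=\{\phi^*r-\psi^*r:r\in\Ch_E(G)\}$. This set is closed under Steenrod
operations, lies in $P(W)$ by \eqref{inP}, and vanishes at a generic point
$\xi$. The coordinates $\xi_j=\xi(\chi_j)$, $1\leqslant j\leqslant t$, are
linearly independent over $\F$.

Let $\mathcal P^I$, for $I=(i_1,\dots,i_t)$, be the Milnor basis elements
of the Steenrod algebra, read as $Sq^{2I}$ if $p=2$. By \cite{Milnor}, the
map $f\mapsto\sum_I\mathcal P^I(f)\,u_1^{i_1}\cdots u_t^{i_t}$ is the ring
homomorphism $P(W)\to P(W)[u_1,\dots,u_t]$ that sends $c_\chi$ to
$c_\chi+\sum_iu_ic_\chi^{p^i}$. Thus each $f\in D$ vanishes at all points
with coordinates
$$\xi_j+u_1\xi_j^p+\cdots+u_t\xi_j^{p^t}\quad(1\leqslant j\leqslant t),
\qquad u_1,\dots,u_t\in k\,.$$
The Moore matrix $(\xi_j^{p^i})_{1\leqslant i,j\leqslant t}$ is invertible:
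a non-zero polynomial $\sum_{i=1}^tu_iX^{p^i}$ has at most $p^{t-1}$
distinct roots, so it cannot vanish on the $\F$-span of the $\xi_j$. Hence
these points fill $W_k$, and $f=0$.
\end{proof}

For a non-trivial elementary abelian $p$-group $S$, put
$$e_S=\prod_{1\neq\chi\in S^*}x_\chi\ \in\ E^{2(|S|-1)}(BS)\,.$$
Every proper subgroup lies in the kernel of a non-trivial character, so
$e_S$ restricts to zero on it. Decomposing a finite $S$-set $T$ into orbits
and using \eqref{frob}, we obtain
\begin{equation}\label{count}
e_S\cdot[T]=|T^S|\,e_S\,.
\end{equation}
Theorem~\ref{multiples} below states that $me_S\not\approx0$ if
$m\geqslant1$ and $S$ has rank at most $n$. Granting this, we can finish
the proof of Theorem~\ref{compare}.

\begin{prop}\label{separate}
Condition {\em(3)} implies condition {\em(1)}.
\end{prop}

\begin{proof}
Restrict $\phi$ and $\psi$ to a non-trivial subgroup $S$ of rank at most
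$n$. By (3), we have $\phi^*\theta\approx\psi^*\theta$ in $E^{2r}(BS)$ for
every $\theta\in E^{2r}(BG)$.

Let $T$ be the set $G$, on which $(s,\gamma)\in S\times G$ acts by
$g\mapsto\gamma g\phi(s)^{-1}$. By Lemma~\ref{free}, its class is a finite
sum
$$[T]=\sum_ja_j\times\theta_j\ \in\ E^0(BS\times BG)\,,$$
where the $a_j\in E^*(BS)$ and $\theta_j\in E^*(BG)$ have even degree.

Pull this back along $(1,\psi)\colon S\to S\times G$. The fixed points of
the resulting $S$-set are the elements $g$ with $g\phi(s)g^{-1}=\psi(s)$
for all $s\in S$. Call their number $N(\psi)$. Doing the same with
$(1,\phi)$ and applying \eqref{count}, we find
$$N(\phi)\,e_S=\sum_je_Sa_j\,\phi^*\theta_j\ \approx\
\sum_je_Sa_j\,\psi^*\theta_j=N(\psi)\,e_S\,,$$
where the middle step is Lemma~\ref{congruence}. Now
$N(\phi)=|C_G(\phi(S))|$ is positive, so the left side is not $\approx0$ by
Theorem~\ref{multiples}. Hence $N(\psi)\neq0$.
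\end{proof}

\section{Multiples of the Euler class}\label{euler}

It remains to prove the following, which does not involve $G$.

\begin{thm}\label{multiples}
Let $S$ be a non-trivial elementary abelian $p$-group of rank at most $n$.
Then $me_S\not\approx0$ for every integer $m\geqslant1$.
\end{thm}

We need two facts about the Pontryagin rings $H_*(\E_{2r}')$. The first is
a weak form of results of Hopkins and Hunton \cite{HH} and of Bendersky and
Hunton \cite{BH}. We derive it from Wilson's theorem
\cite[Theorem 3.3]{Wilson}, by which $H_*(\mathbf{BP}'_{2r})$ is a
polynomial algebra on generators of even degree for every $r\in\Z$.
Approximating a Landweber exact spectrum by free modules is a familiar
device; compare \cite[\S2]{HoSt}.

\begin{prop}\label{domain}
The ring $H_*(\E_{2r}')$ is an integral domain concentrated in even
degrees.
\end{prop}

\begin{proof}
The spectrum $E$ is a retract of $M=E\wedge BP$, so it is enough to prove
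the statement for $M$. The $BP_*$-module
$M_*=E_*\otimes_{BP_*}BP_*BP$ is even. It is also flat. Indeed,
$$M_*\otimes_{BP_*}N=E_*\otimes_{BP_*}(BP_*BP\otimes_{BP_*}N)\,;$$
the bracket is a $BP_*BP$-comodule depending exactly on $N$, and
$E_*\otimes_{BP_*}-$ is exact on comodules by Landweber exactness
\cite{Landweber,MR}.

By Lazard's theorem \cite{Lazard}, in its graded form, $M_*$ is a filtered
colimit of free modules $L_i$ on finitely many generators of even degree.
Realise $L_i$ by a finite wedge $M_i$ of even suspensions of $BP$. The maps
$L_i\to L_j$ and $L_i\to M_*$ are realised by $BP$-module maps, uniquely up
to homotopy. For a finite complex $K$, flatness gives
$$\colim_iM_i^*(K)=M_*\otimes_{BP_*}BP^*(K)=M^*(K)\,.$$

Let $Y_i$ and $Y$ be the identity components of the $2r$-th spaces of $M_i$
and $M$. We have shown that $\colim_i[K,Y_i]=[K,Y]$ for finite connected
pointed $K$. Homology classes, and relations between them, are carried by
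finite complexes, so $H_*(Y)=\colim_iH_*(Y_i)$ as rings. Each $H_*(Y_i)$ is
an even polynomial algebra by Wilson's theorem, and a filtered colimit of
domains is a domain.
\end{proof}

The second fact is where the bound on the rank enters. For $d\geqslant1$,
let $z_d\in H_{2d}(\E_{2d}')$ be the Hurewicz image of
$1\in E_0=\pi_{2d}(\E_{2d}')$. This is the class $b_1^{\circ d}$ of
\cite{WilsonK,GHS}, but no Hopf ring calculation is needed to detect it.

\begin{lemma}\label{bottom}
If $1\leqslant d\leqslant p^n-1$, then $z_d\neq0$.
\end{lemma}

\begin{proof}
There is a map of spectra $E\to K(n)$ preserving the unit. For $\Ehat$,
take reduction modulo $I_n$. In general, $E$ has the Bousfield class of
$K(0)\vee\dots\vee K(n)$ by \cite[Corollary 1.12]{Hovey}, so $1\neq0$ in
$K(n)_*(E)$. As $K(n)_*$ is a graded field, there is a linear functional
$K(n)_*(E)\to K(n)_*$ taking $1$ to $1$, and it is induced by a map of
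spectra.

The homotopy groups of $\mathbf{K(n)}_{2d}'$ lie in the positive degrees
congruent to $2d$ modulo $2(p^n-1)$. The lowest of these degrees is $2d$,
where the group is $\F$, generated by the unit. By the Hurewicz theorem,
$z_d$ maps to a generator of $H_{2d}(\mathbf{K(n)}_{2d}')=\F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{multiples}]
Put $d=|S|-1\leqslant p^n-1$ and $Y=\E_{2d}'$. For a map
$\alpha\colon BS\to Y$, regard $\alpha_*$ as an element $c(\alpha)$ of the
$\F$-algebra
$$\prod_{i\geqslant0}\Hom(H_i(BS),H_i(Y))=
\prod_{i\geqslant0}H_i(Y)\otimes H^i(BS)\,.$$
Addition in $E^{2d}(BS)$ is induced by the diagonal of $BS$ and the product
on $Y$. Hence $c(0)=1$, and we have the Whitney sum formula
$c(\alpha+\beta)=c(\alpha)c(\beta)$.

The map $e_S$ factors through the $d$-fold smash power of $\CP$. That space
is $(2d-1)$-connected, and its bottom cell maps to $Y$ by the unit.
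Therefore
$$c(e_S)=1+z_d\otimes\bar e+\text{higher terms},\qquad
\bar e=\prod_{1\neq\chi\in S^*}c_\chi\in P(S)\,.$$
Write $m=p^aq$ with $q$ prime to $p$. Raising first to the power $q$ and
then to the power $p^a$ gives
$$c(me_S)=1+q\,z_d^{p^a}\otimes\bar e^{\,p^a}+\text{higher terms}.$$
Here $z_d^{p^a}\neq0$ by Proposition~\ref{domain} and Lemma~\ref{bottom}.
Also $\bar e^{\,p^a}\neq0$, being a product of non-zero elements of the
polynomial ring $P(S)$. So $c(me_S)\neq c(0)$.
\end{proof}

This completes the proofs of Theorems~\ref{compare}, \ref{general}
and~\ref{main}.

\section{Examples}\label{examples}

We close with two cases of Proposition~\ref{separate} at the prime $2$. The
first, treated by direct calculation in \cite[\S5]{GHS}, shows the role of
the height. The second shows the role of the multiple $m$.

\begin{example}
Let $G=A_4$, with Sylow subgroup $V$. Let $\phi$ be the inclusion of $V$,
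and let $\psi$ be its composite with an automorphism of $V$ of order two.
The two maps are conjugate on cyclic subgroups, while on $V$ itself
$N(\phi)=4$ and $N(\psi)=0$. If $n=1$, then $e_V=0$ by
Proposition~\ref{detect}, and the count cannot be seen. If $n\geqslant2$,
then $c(4e_V)=1+z_3^4\otimes\bar e^{\,4}+\cdots$, so $\Ch_E(A_4)$
distinguishes $\phi$ from $\psi$. Accordingly, $\var(\Ch_E(A_4))$ is
$V_k/GL_2(\mathbb F_2)$ at height $1$, and $V_k/C_3$ at all greater
heights.
\end{example}

\begin{example}
Let $G$ be the quaternion group of order $8$ and $S$ its centre. Let $\phi$
be the inclusion and $\psi$ the trivial map. They agree on $H^i(BG)$ for
$i<4$. So the class $z_1$, which detects $e_S$ in degree $2$, cannot
separate them. Here $N(\phi)=8$, and the proof uses $z_1^8\neq0$. At height
$1$ this is the analogue of the fact that a sum of eight copies of the
non-trivial character of $S$ has non-zero eighth Chern class.
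\end{example}

\begin{thebibliography}{99}

\bibitem{BW} A.~Baker and U.~W\"urgler, \emph{Liftings of formal groups and
the Artinian completion of $v_n^{-1}BP$}, Math. Proc. Cambridge Philos.
Soc. \textbf{106} (1989), 511--530.

\bibitem{BH} M.~Bendersky and J.~R. Hunton, \emph{On the coalgebraic ring
and Bousfield--Kan spectral sequence for a Landweber exact spectrum}, Proc.
Edinb. Math. Soc. \textbf{47} (2004), 513--532.

\bibitem{GHS} D.~J. Green, J.~R. Hunton and B.~Schuster, \emph{Chromatic
characteristic classes in ordinary group cohomology}, Topology \textbf{42}
(2003), 243--263. Numbering follows arXiv:math/0109019.

\bibitem{GL} D.~J. Green and I.~J. Leary, \emph{The spectrum of the Chern
subring}, Comment. Math. Helv. \textbf{73} (1998), 406--426.

\bibitem{HH} M.~J. Hopkins and J.~R. Hunton, \emph{On the structure of
spaces representing a Landweber exact cohomology theory}, Topology
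\textbf{34} (1995), 29--36.

\bibitem{HKR} M.~J. Hopkins, N.~J. Kuhn and D.~C. Ravenel,
\emph{Generalized group characters and complex oriented cohomology
theories}, J. Amer. Math. Soc. \textbf{13} (2000), 553--594.

\bibitem{Hovey} M.~Hovey, \emph{Bousfield localization functors and
Hopkins' chromatic splitting conjecture}, Contemp. Math. \textbf{181}
(1995), 225--250.

\bibitem{HoSt} M.~Hovey and N.~P. Strickland, \emph{Morava $K$-theories and
localisation}, Mem. Amer. Math. Soc. \textbf{139} (1999), no.~666.

\bibitem{HS} J.~R. Hunton and B.~Schuster, \emph{Subalgebras of group
cohomology defined by infinite loop spaces}, arXiv:math/0112169.

\bibitem{Landweber} P.~S. Landweber, \emph{Homological properties of
comodules over $MU_*(MU)$ and $BP_*(BP)$}, Amer. J. Math. \textbf{98}
(1976), 591--610.

\bibitem{Lazard} D.~Lazard, \emph{Autour de la platitude}, Bull. Soc. Math.
France \textbf{97} (1969), 81--128.

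\bibitem{MR} H.~R. Miller and D.~C. Ravenel, \emph{Morava stabilizer
algebras and the localization of Novikov's $E_2$-term}, Duke Math. J.
\textbf{44} (1977), 433--447.

\bibitem{Milnor} J.~Milnor, \emph{The Steenrod algebra and its dual}, Ann.
of Math. \textbf{67} (1958), 150--171.

\bibitem{Powell} G.~M.~L. Powell, \emph{Subrings of singular cohomology
associated to spectra}, Algebr. Geom. Topol. \textbf{6} (2006), 1037--1067.

\bibitem{Quillen} D.~Quillen, \emph{The spectrum of an equivariant
cohomology ring I, II}, Ann. of Math. \textbf{94} (1971), 549--602.

\bibitem{Serre} J.-P. Serre, \emph{Sur la dimension cohomologique des
groupes profinis}, Topology \textbf{3} (1965), 413--420.

\bibitem{Strickland} N.~P. Strickland, \emph{$K(n)$-local duality for
finite groups and groupoids}, Topology \textbf{39} (2000), 733--772.

\bibitem{Wilson} W.~S. Wilson, \emph{The $\Omega$-spectrum for
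Brown--Peterson cohomology, Part I}, Comment. Math. Helv. \textbf{48}
(1973), 45--55.

\bibitem{WilsonK} W.~S. Wilson, \emph{The Hopf ring for Morava $K$-theory},
Publ. Res. Inst. Math. Sci. \textbf{20} (1984), 1025--1036.

\end{thebibliography}

\end{document}
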